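\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}

\newcommand{\A}{\mathcal{A}_d}
\newcommand{\E}{\mathcal{E}_d}
\newcommand{\Sd}{\mathcal{S}_d}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sH}{\mathscr{H}^+}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
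\newtheorem{remark}[subsection]{Remark}
\newtheorem{eg}[subsection]{Example}

\title[Sharp NC Lebesgue decomposition]{Sharp Lebesgue decomposition theorems for non-commutative measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A non-commutative (NC) measure is a positive functional on the free disk system in $d$ variables. The main theorem of Jury and Martin on Lebesgue decomposition asserts that the Cauchy transform and weak-$*$ decompositions with respect to NC Lebesgue measure coincide and are additive. We show that both assertions fail when $d\geq 2$, and we replace them with sharp theorems for an arbitrary reference measure $\la$.

Every symmetric vector functional on the Fock space is either dominated by a multiple of $\la$ or is the sum of two $\la$-singular NC measures. Every NC measure nevertheless has a unique weak-$*$ Lebesgue decomposition with respect to $\la$, which Cauchy transforms recover after a change of density. We compute its additivity defect, and show that it is additive exactly when $\la$ is of von Neumann type. Finally, we classify all additive decompositions of NC measures and find the smallest one adapted to $\la$.
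\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much of classical Lebesgue decomposition theory holds for positive non-commutative (NC) measures in $d\geq 2$ variables. An NC measure is a positive linear functional on the free disk system, the operator system generated by the algebra of the left free shifts on the Fock space $F^2_d$. For $d=1$ these are the positive measures on the circle, and the vacuum state $m$ is normalized Lebesgue measure.

Jury and Martin \cite{JM-Fatou,JM} decompose an NC measure $\mu$ with respect to $m$ in three ways. The first intersects the space of $\mu$-Cauchy transforms with $F^2_d$, and the second applies Simon's decomposition of quadratic forms \cite{Simon}. These two give the same result, $\mu=\mu_{ac}+\mu_s$. The third uses weak-$*$ continuity and the structure theory of row isometries of Davidson, Katsoulis, Li, Pitts and Kennedy \cite{DKP,DLP,Kennedy}, and gives $\mu=\mu_{wc}+\mu_{ws}$. The main theorem of \cite{JM} (Theorem 8.4 and Corollaries 8.11 and 8.14 there) asserts that $\mu_{ac}=\mu_{wc}$, that the absolutely continuous and the singular NC measures form hereditary cones, and that $\mu\mapsto\mu_{ac}$ is additive. Reference measures other than $m$ are left for future work.

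Jury, Martin and Timko \cite{JMT} built on this theorem to refine the singular part. Naderi \cite{Naderi} extended the Cauchy transform and form approaches to arbitrary reference measures (see \cite{BMN} for $d=1$), leaving the weak-$*$ approach open. In \cite{Naderi2} he gives a weak-$*$ decomposition for states on a $C^*$-algebra and discusses the possibility of extending it to the present setting.

Our goal is to obtain the coincidence and additivity theorems in sharp form, for every reference measure. This requires correcting them, since \emph{each of the three assertions above is false for $d\geq2$}. Section \ref{examples} gives two short counterexamples that can be checked by hand, and locates the gaps in \cite{JM}. None of our proofs uses the affected results.

\subsection{The three approaches, and what is true of them}

Let $\la$ be any NC measure. Call $\mu$ \emph{$\la$-singular} if the spaces of $\mu$- and $\la$-Cauchy transforms meet only in $0$. Our main construction, Theorem \ref{dichotomy}, is a dichotomy for the NC measures $m_x=\ip{x}{(\cdot)x}$, $x\in F^2_d$:
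\[
\text{either } m_x\leq t\la \text{ for some } t>0,\quad\text{or $m_x$ is the sum of two $\la$-singular NC measures.}
\]
Every $m_x$ is absolutely continuous, so the case $\la=m$ contradicts all three assertions at once. For general forms, Hassi, Sebesty\'en and de Snoo showed that an unbounded closable form has a non-zero singular summand \cite[Theorem 4.4]{HSS}. Related phenomena were found earlier by Ando \cite{Ando} for operators and by Kosaki \cite{Kosaki} for states. The point here is that the summands can be NC measures, which \cite[Remark 7.19]{JM} held to be impossible.

On the positive side, Theorem \ref{general} gives a unique weak-$*$ Lebesgue decomposition $\mu=\mu^\la_{wc}+\mu^\la_{ws}$ with respect to any $\la$. The three approaches agree once $\la$ is replaced by a sufficiently large NC measure having a density with respect to $\la$. For $\la=m$, the discrepancy without this replacement is given by Theorem \ref{compare}:
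\[
\mu_{wc}-\mu_{ac}=(\mu+m)_{C-L}.
\]
Here and below, the subscripts $L$, $C-L$, $dil$ and $vN$ denote the pure, Cuntz type-$L$, dilation and von Neumann parts, recalled in Section \ref{back}. The same theorem shows that a generic weak-$*$ continuous NC measure is singular.

Additivity is settled in Section \ref{additivity}. The weak-$*$ decomposition is additive if and only if $\la$ is of von Neumann type. For every other $\la$,
\[
(\mu+\nu)^\la_{wc}=\mu^\la_{wc}+\nu^\la_{wc}+(\mu^\la_{ws}+\nu^\la_{ws})_L,
\]
and every $m_x$ occurs as the last term (Theorem \ref{defect}). The identity $(\mu+\nu)_{ac}=\mu_{ac}+\nu_{ac}$ holds for all $\nu$ if and only if $\mu-\mu_{vN}\leq tm$ for some $t$ (Theorem \ref{acadd}). Finally, Theorem \ref{split} lists all additive decompositions into two hereditary cones, and finds the smallest such cone containing $\la$. For $\la=m$ the resulting decomposition is $\mu=(\mu_{wc}+\mu_{dil})+\mu_{vN}$. Thus additivity forces the dilation part to be grouped with Lebesgue measure.

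\section{Background: NC measures and row isometries}\label{back}

Throughout, $2\leq d<\infty$, and inner products are linear in the second variable. The Fock space $F^2_d$ consists of the power series $\sum_\alpha x_\alpha\fz^\alpha$ in non-commuting variables $\fz_1,\dots,\fz_d$ with square-summable coefficients. Its norm is $\|\cdot\|_2$, and $L_k$ is left multiplication by $\fz_k$. We identify a free polynomial $p$ with $p(L)$ and put $\|p\|_\infty=\|p(L)\|$. Let $\A$ be the norm closure of the free polynomials, $\Sd$ the norm closure of $\A+\A^*$, and $\E=C^*(\A)$. The cone of positive functionals on $\Sd$, or \emph{NC measures}, is denoted by $\cP$. It carries the norm topology, and $\|\mu\|=\mu(I)$ for $\mu\in\cP$. A subset of $\cP$ is \emph{hereditary} if it contains every NC measure below one of its members.

A row isometry $\Pi=(\Pi_1,\dots,\Pi_d)$ on $\cH$ determines a $*$-representation $\pi$ of $\E$, which extends normally to $\fM:=\E^{**}$. We write $a\xi$ for $\pi(a)\xi$. For $\xi\in\cH$, put
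\[
[\xi]:=\overline{\A\xi},\qquad \om_\xi(s):=\ip{\xi}{s\xi},\quad s\in\Sd .
\]
The vector $\xi$ is \emph{cyclic} if $[\xi]=\cH$, and \emph{wandering} if the vectors $\Pi^\alpha\xi$ are orthonormal. For $x\in F^2_d$ we write $m_x=\om_x$, and $m=m_1$ is \emph{NC Lebesgue measure}.

Each $\mu\in\cP$ equals $\om_{\xi_\mu}$ for a cyclic vector $\xi_\mu$ of its GNS row isometry $\Pi_\mu=\pi_\mu(L)$. This acts on $F^2_d(\mu)$, the completion of the free polynomials in the seminorm $\|p\|_\mu=\mu(p^*p)^{1/2}$. If $\mu=\om_\xi$, we may identify $(F^2_d(\mu),\xi_\mu)$ with $([\xi],\xi)$. In particular $F^2_d(\mu+\nu)=[\xi_\mu\oplus\xi_\nu]$. Sums of squares are dense in the positive cone of $\Sd$ \cite[Lemma 4.6]{JM-Clark}, so
\[
\nu\leq\mu\quad\Longleftrightarrow\quad \|p\|_\nu\leq\|p\|_\mu\ \text{ for all free polynomials } p .
\]
In this case $p\xi_\mu\mapsto p\xi_\nu$ extends to a contraction intertwining $\Pi_\mu$ and $\Pi_\nu$.

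Let $\fS:=\A^{**}\subseteq\fM$. By weak-$*$ continuity, a bounded intertwiner of row isometries also intertwines the actions of $\fS$. Hence for $a\in\fS$, the vector $a\xi$ lies in $[\xi]$ and may be computed either in $[\xi]$ or in $\cH$. We use this repeatedly. For example, if $e\in\fS$ is a central projection of $\fM$, then
\begin{equation}\label{Te}
T_e\,\om_\xi:=\om_{e\xi}
\end{equation}
is a well-defined map on $\cP$, and $T_e+T_{1-e}$ is the identity. Taking direct sums shows that $T_e$ is additive.

The following combines \cite[Theorem 2.6]{DKP}, \cite[Theorem 2.7, Proposition 5.2]{DLP} and \cite[4.16, 4.17]{Kennedy}. See also the summary in \cite[Section 2.1]{JMT}.

\begin{thm}[Davidson--Katsoulis--Pitts, Davidson--Li--Pitts, Kennedy]\label{structure}
There is a projection $\fq\in\fS$ with $\fM\fq\subseteq\fS$ such that, for any row isometry $\Pi$ on $\cH$ and any $\xi\in\cH$, the following are equivalent:
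\begin{enumerate}
\item $\fq\xi=0$;
\item $\om_\xi|_{\A}$ extends weak-$*$ continuously to the weak-$*$ closure of $\A$ in $B(F^2_d)$;
\item $\xi=Xh$ for some $h\in F^2_d$ and some bounded $X:F^2_d\to\cH$ intertwining $L$ and $\Pi$.
\end{enumerate}
If $\pi(\fq)\neq I$, then $\Pi$ has a wandering vector.
\end{thm}

Popescu's Wold decomposition \cite{Popescu} is $\cH=\cH_L\oplus\cH_C$, where $\cH_C=\bigcap_n\bigvee_{|\alpha|=n}\Pi^\alpha\cH$. On $\cH_L$ the row isometry is \emph{pure}, or \emph{type-$L$}, that is, a multiple of $L$. On $\cH_C$ it is \emph{Cuntz}, that is, onto. Bounded intertwiners map Cuntz parts into Cuntz parts, and an invariant subspace on which $\Pi$ is Cuntz is reducing. Kennedy's decomposition \cite{Kennedy} refines this to
\[
\cH=\cH_L\oplus\cH_{C-L}\oplus\cH_{dil}\oplus\cH_{vN}.
\]
Here $\cH_{wc}=\cH_L\oplus\cH_{C-L}$ is the largest reducing subspace annihilated by $\fq$, and $\cH_{ws}$ is its orthogonal complement. Also $\cH_{vN}=\fv\cH$, where $\fv$ is the largest central projection of $\fM$ below $\fq$.

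Projecting $\xi_\mu$ onto these subspaces of $F^2_d(\mu)$ defines NC measures $\mu_L$, $\mu_{C-L}$, $\mu_{dil}$, $\mu_{vN}$, $\mu_{wc}$ and $\mu_{ws}$, as in \cite[Section 6]{JM}. We say that $\mu$ has a given type if $\Pi_\mu$ does. Since $\fv\in\fS$, the map $\mu\mapsto\mu_{vN}=T_\fv\mu$ is additive. The parts $\mu_L$ and $\mu_{wc}$ depend only on $\mu-\mu_{vN}$, so
\begin{equation}\label{ignorevN}
(\mu+\sigma)_L=\mu_L\quad\text{and}\quad(\mu+\sigma)_{wc}=\mu_{wc}\qquad\text{if $\sigma$ is of von Neumann type.}
\end{equation}

\begin{lemma}\label{typeL}\
\begin{enumerate}
\item The type-$L$ NC measures are the $m_x$, $x\in F^2_d$. They form a cone.
\item If $\ga$ is type-$L$ and $s\ga\leq\nu\leq t\ga$ with $s,t>0$, then $\nu$ is type-$L$.
\item If $\fq\xi=0$, then $\om_\xi\leq m_h$ for some $h\in F^2_d$, and $\om_\xi+tm_h$ is type-$L$ for all $t>0$.
\item If $\Pi$ is not of von Neumann type, then every type-$L$ NC measure equals $\om_\eta$ for some $\eta\in\cH$ with $\fq\eta=0$.
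\end{enumerate}
\end{lemma}

\begin{proof}
Direct sums and restrictions of pure row isometries are pure, and a cyclic one has multiplicity at most one. This gives (1). In (2), the natural intertwiner $F^2_d(\nu)\to F^2_d(\ga)$ is bounded and injective, so $F^2_d(\nu)$ has no Cuntz part. For (3), write $\xi=Xh$ with $X$ a contractive intertwiner. Then $\|p\xi\|\leq\|ph\|_2$ for all $p$, and (2) applies. For (4), a wandering vector generates a copy of $F^2_d$ in $\cH$.
\end{proof}

\begin{eg}[Point masses]\label{point}
We will need the following atomic representations from \cite{DP}; see also \cite[Section 9]{JM}. Let $|\zeta|=1$. Take an orthonormal basis $\{v_\alpha\}$ indexed by the empty word and the words whose last letter is not $1$. Put $\Pi_1v_\emptyset=\zeta v_\emptyset$, and $\Pi_kv_\alpha=v_{k\alpha}$ in all other cases. This is a Cuntz row isometry with cyclic vector $v_\emptyset$. Set $\delta_\zeta:=\om_{v_\emptyset}$.

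Each $v_\alpha$ with $\alpha\ne\emptyset$ is wandering, so it is annihilated by $\fq$. The vector $v_\emptyset$ is not, because $L_1^n\to0$ weak-$*$. Hence $\fq$ acts as the projection onto $\mathbb{C}v_\emptyset$. An operator commuting with $\pi(\fM)$ therefore has the cyclic vector $v_\emptyset$ as an eigenvector, and so $\pi$ is irreducible. It is of dilation type.
\end{eg}

\section{Cauchy transforms and closable forms}

The \emph{Cauchy transform} of $y\in F^2_d(\mu)$ is the power series
\[
\cC_\mu y=\sum_\alpha\ip{\Pi_\mu^\alpha\xi_\mu}{y}\,\fz^\alpha .
\]
The map $\cC_\mu$ is injective, and its range $\sH(\mu)$ is given the norm of $F^2_d(\mu)$. In particular $\sH(m)=F^2_d$. The next definition is that of \cite{JM} when $\la=m$. For general $\la$ it is the ``reproducing kernel sense'' of \cite{Naderi}.

\begin{defn}
Write $\mu\ll\la$ if $\sH(\mu)\cap\sH(\la)$ is dense in $\sH(\mu)$, and $\mu\perp\la$ if this intersection is $\{0\}$. We call $\mu$ \emph{absolutely continuous} (AC) if $\mu\ll m$, and \emph{singular} if $\mu\perp m$.
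\end{defn}

Consider the closed invariant subspace
\[
N(\mu,\la):=\{y\in F^2_d(\mu):\ y\oplus0\in[\xi_\mu\oplus\xi_\la]\}.
\]
It consists of the limits of sequences $p_n\xi_\mu$ with $\|p_n\|_\la\to0$. Thus $N(\mu,\la)=\{0\}$ says that the form $\|\cdot\|_\mu^2$ is closable relative to $\|\cdot\|^2_\la$. We also use the value at $1$ of the parallel sum of these two forms (see \cite{HSS}),
\[
\Delta_\la(\mu):=\inf_p\left(\|1-p\|_\mu^2+\|p\|_\la^2\right).
\]
The next two lemmas restate the equivalence of the Cauchy transform and form approaches \cite{JM-Fatou,JM,Naderi}. We include the short proofs.

\begin{lemma}\label{graph}
The orthogonal complement of $\cC_\mu^{-1}(\sH(\mu)\cap\sH(\la))$ is $N(\mu,\la)$. Hence $\mu\ll\la$ if and only if $N(\mu,\la)=\{0\}$, and $\mu\perp\la$ if and only if $\Delta_\la(\mu)=0$.
\end{lemma}

\begin{proof}
A vector $y\oplus(-y')$ is orthogonal to $[\xi_\mu\oplus\xi_\la]$ exactly when $\cC_\mu y=\cC_\la y'$. This gives the first statement. The invariant subspace $N(\mu,\la)$ is all of $F^2_d(\mu)$ exactly when it contains $\xi_\mu$, that is, when $\Delta_\la(\mu)=0$.
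\end{proof}

Let $P$ be the projection onto $N(\mu,m)$. The Lebesgue decomposition of \cite[Theorem 4.10]{JM} is given by $\mu_s=\om_{P\xi_\mu}$ and $\mu_{ac}=\om_{(I-P)\xi_\mu}$.

\begin{lemma}\label{wold}
The subspace $N(\mu,m)$ is reducing, and $(\mu+m)_L=\mu_{ac}+m$. Thus $\mu$ is AC if and only if $\mu+m$ is type-$L$. In particular, every type-$L$ NC measure is AC.
\end{lemma}

\begin{proof}
Let $G=[\xi_\mu\oplus1]$ and let $E:G\to F^2_d$ be the second coordinate map. It is a non-zero intertwiner, and it annihilates $G_C$. The cyclic pure summand $G_L$ is therefore a copy of $F^2_d$, on which $E$ acts as right multiplication by a non-zero power series. Free power series have no zero divisors, so $E|_{G_L}$ is injective. Hence $G_C=\ker E=N(\mu,m)\oplus0$. It follows that $\Pi_\mu$ is Cuntz on $N(\mu,m)$, so this subspace is reducing, and that the Cuntz part of $\mu+m$ is $\mu_s$.
\end{proof}

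\section{Singular summands of type-$L$ NC measures}

We say that $\ga$ is \emph{dominated} by $\la$ if $\ga\leq t\la$ for some $t>0$. Write $[0,\ga]=\{\nu\in\cP:\nu\leq\ga\}$.

\begin{thm}\label{dichotomy}
Let $\la\in\cP$ and let $\ga$ be type-$L$.
\begin{enumerate}
\item If $\ga$ is dominated by $\la$, then $\nu\ll\la$ for every $\nu\in[0,\ga]$.
\item Otherwise, the set of $\nu\in[0,\ga]$ with $\nu\perp\la$ and $\ga-\nu\perp\la$ is a norm-dense $G_\delta$ subset of $[0,\ga]$. In particular, $\ga$ is the sum of two $\la$-singular NC measures.
\end{enumerate}
\end{thm}

The proof transplants a one-variable approximation into the Fock space, along a direction in which $\ga$ is large and $\la$ is small. For polynomials in one variable $\zeta$, norms are taken on the unit circle with normalized measure.

\begin{lemma}\label{scalar}
For each $\eps>0$ there are polynomials $\phi,b$ in one variable with
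\[
\|\phi\|_\infty\leq1,\qquad 1-\|\phi\|_2^2<\eps^2,\qquad\|(1-\zeta b)\phi\|_2<\eps .
\]
\end{lemma}

\begin{proof}
Let $K$ be a proper closed arc of measure greater than $1-\eps^2$. By Runge's theorem there is a polynomial $b$ with $|1-\zeta b|<\eps$ on $K$. Then $\int1_K>1-\eps^2$ and $\int|1-\zeta b|^21_K<\eps^2$. Both inequalities persist when $1_K$ is replaced by one of its Fej\'er means of high order. Such a mean takes values in $[0,1]$, and has the form $|\phi|^2$ by the Fej\'er--Riesz theorem.
\end{proof}

The next lemma is where $d\geq2$ enters. Inserting a word that cannot overlap itself is a familiar device in the theory of free semigroup algebras.

\begin{lemma}\label{word}
Let $u$ be a free polynomial with $\|u\|_2=1$, and let $w=\fz_1^n\fz_2$ with $n\geq\deg u$. Then left multiplication by $uw$ and right multiplication by $\theta:=wu$ are isometries of $F^2_d$. Moreover $1,\theta,\theta^2,\dots$ are orthonormal.
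\end{lemma}

\begin{proof}
The letter $\fz_2$ occurs in $w$ only at the end, so distinct occurrences of $w$ in a monomial start at least $n+1$ places apart. Hence the monomials $\fz^\beta w\fz^\alpha$, with $|\beta|\leq n$ and $\alpha$ arbitrary, are pairwise distinct. So are the monomials $\fz^\alpha w\fz^\beta$. This proves that both maps are isometric. For $k>j$ we then have $\ip{\theta^j}{\theta^k}=\ip{1}{\theta^{k-j}}=0$.
\end{proof}

\begin{prop}\label{key}
Let $\ga$ be type-$L$ and not dominated by $\la$. For every $\eps>0$ there is $\nu\in[0,\ga]$ with $\|\ga-\nu\|\leq4\eps^2$ and $\Delta_\la(\nu)\leq10\eps^2$.
\end{prop}

\begin{proof}
Write $\ga=m_x$. Make the following choices, in order.
\begin{enumerate}
\item Choose a free polynomial $y\neq0$ with $\|x-y\|_2<\eps$. Put $C=\|y\|_\infty$.
\item Choose $\phi,b$ by Lemma \ref{scalar}, with $\eps/C$ in place of $\eps$. Choose $\delta>0$ with $C\|b\|_\infty\delta\leq\eps$.
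\item Since $\ga$ is not dominated by $\la$, choose a free polynomial $p$ with $\|px\|_2=1$ and $\|p\|_\la<\delta$.
\item Choose a free polynomial $u$ with $\|u\|_2=1$ and $\|u-px\|_2<\delta$.
\end{enumerate}
Let $w$ and $\theta=wu$ be as in Lemma \ref{word}, and let $\Phi$ be right multiplication by $\phi(\theta)$. This operator commutes with $L$, and it is a contraction by von Neumann's inequality. Therefore
\[
\nu:=m_{\Phi x}\leq m_x=\ga .
\]

We first estimate $\ga-\nu$. With $D=(I-\Phi^*\Phi)^{1/2}$ we have $\|\ga-\nu\|=(\ga-\nu)(I)=\|Dx\|_2^2$. The functional $\kappa=m-m_{\Phi1}$ is positive. Since the powers of $\theta$ are orthonormal, $\kappa(I)=1-\|\phi\|_2^2<\eps^2/C^2$. Hence
\[
\|Dy\|_2^2=\kappa(y^*y)\leq C^2\kappa(I)<\eps^2 ,
\]
and $\|Dx\|_2\leq\|Dy\|_2+\|x-y\|_2<2\eps$.

To estimate $\Delta_\la(\nu)$, consider the free polynomial
\[
r:=y\,b(\theta)\,w=y\,w\,b(uw).
\]
Left multiplications by $w$ and by $uw$ are isometries, so $\|r\|_\infty\leq C\|b\|_\infty$. Note that this bound does not depend on $p$ or $u$. It gives
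\[
\|rp\|_\la\leq\eps\qquad\text{and}\qquad\|r(u-px)\|_2\leq\eps .
\]
Since $ru=y\,b(\theta)\theta$,
\[
(1-rp)x=(x-y)+y\big(1-\theta b(\theta)\big)+r(u-px).
\]
Apply the contraction $\Phi$ and use the orthonormality of the powers of $\theta$ again:
\begin{align*}
\|1-rp\|_\nu=\|\Phi(1-rp)x\|_2
&\leq2\eps+\big\|y\big(1-\theta b(\theta)\big)\phi(\theta)\big\|_2\\
&\leq2\eps+C\|(1-\zeta b)\phi\|_2\leq3\eps .
\end{align*}
Thus $\Delta_\la(\nu)\leq\|1-rp\|_\nu^2+\|rp\|_\la^2\leq10\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
If $\nu\leq t\la$ then $N(\nu,\la)=\{0\}$, which proves (1).

For (2), note that $[0,\ga]$ is a complete metric space. The function $\Delta_\la$ is an infimum of continuous functions, so each set $U_n=\{\nu\in[0,\ga]:\Delta_\la(\nu)<1/n\}$ is open. Given $\nu_0\in[0,\ga]$ and $0<t<1$, put $\ga_t=(1-t)\nu_0+t\ga$. Then $t\ga\leq\ga_t\leq\ga$. Hence $\ga_t$ is not dominated by $\la$, and it is type-$L$ by Lemma \ref{typeL}(2). By Proposition \ref{key}, $\ga_t\in\overline{U_n}$. Letting $t\to0$ shows that $U_n$ is dense.

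By Baire's theorem and Lemma \ref{graph}, $\bigcap_nU_n=\{\nu\in[0,\ga]:\nu\perp\la\}$ is a dense $G_\delta$. So is its image under the isometry $\nu\mapsto\ga-\nu$, and so is the intersection of these two sets.
\end{proof}

\begin{cor}\label{fail}
The AC measures are not hereditary, the singular NC measures are not closed under addition, and $\mu\mapsto\mu_{ac}$ is not additive.
\end{cor}

\begin{proof}
Take $x=g(\fz_1)$ with $g\in H^2(\mathbb{D})\setminus H^\infty(\mathbb{D})$. Then $m_x$ is AC by Lemma \ref{wold}. It is not dominated by $m$, so it is the sum of two singular NC measures.
\end{proof}

\section{Weak-$*$ decomposition with respect to an arbitrary NC measure}

\begin{defn}
Let $\la\in\cP$. An NC measure $\mu$ is \emph{weak-$*$ continuous with respect to $\la$}, written $\mu\in WC(\la)$, if there is a trace class operator $W$ on $F^2_d(\la)$ with
\[
\mu(s)=\operatorname{tr}(W\pi_\la(s)),\qquad s\in\Sd .
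\]
If $W$ can be chosen positive, we say that $\mu$ has a \emph{density} with respect to $\la$, and write $\mu\in\cD(\la)$. We write $\mu\in WS(\la)$ if $[0,\mu]\cap WC(\la)=\{0\}$.
\end{defn}

Thus $WC(m)$ is the cone of weak-$*$ continuous NC measures of \cite{JM}, and $\cD(m)$ is the cone of type-$L$ NC measures.

\begin{thm}\label{general}
Let $\la,\mu\in\cP$.
\begin{enumerate}
\item $WC(\la)$ is a norm-closed hereditary cone, and $WS(\la)$ is hereditary.
\item There is a unique decomposition $\mu=\mu^\la_{wc}+\mu^\la_{ws}$ with $\mu^\la_{wc}\in WC(\la)$ and $\mu^\la_{ws}\in WS(\la)$. The first summand is the largest element of $[0,\mu]\cap WC(\la)$, and
\[
F^2_d(\mu)=F^2_d(\mu^\la_{wc})\oplus F^2_d(\mu^\la_{ws}).
\]
\item For every $\la'\in\cD(\la)$ we have $N(\mu,\la')\supseteq F^2_d(\mu^\la_{ws})$. Equality holds whenever $\la'\geq\mu^\la_{wc}$, and such $\la'\in\cD(\la)$ exist.
\item $\mu\in WC(\la)$ if and only if $\mu\ll\la'$ for some $\la'\in\cD(\la)$. Also, $\mu\in WS(\la)$ if and only if $\mu\perp\la'$ for all $\la'\in\cD(\la)$.
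\item $\mu^m_{wc}=\mu_{wc}$ and $\mu^m_{ws}=\mu_{ws}$.
\end{enumerate}
\end{thm}

By Lemma \ref{graph}, item (3) says that the weak-$*$ decomposition with respect to $\la$ is the Cauchy transform decomposition, and also the form decomposition, with respect to every sufficiently large $\la'\in\cD(\la)$.

Let $c_\la\in\fM$ be the central projection with $\ker\pi_\la=(1-c_\la)\fM$. Then $\la$ is of von Neumann type exactly when $c_\la\leq\fv$. Define
\[
f=f_\la:=\begin{cases}1-c_\la&\text{if $\la$ is of von Neumann type,}\\ (1-c_\la)\fq&\text{otherwise.}\end{cases}
\]
In both cases $f$ is a projection with $\pi_\la(f)=0$. It belongs to $\fS$ because $\fM\fq\subseteq\fS$.

\begin{lemma}\label{support}
We have $\om_\xi\in WC(\la)$ if and only if $f\xi=0$. In that case $\om_\xi\leq\la'$ for some $\la'\in\cD(\la)$.
\end{lemma}

\begin{proof}
If $\om_\xi\in WC(\la)$, the normal functionals $\ip{\xi}{(\cdot)\xi}$ and $\operatorname{tr}(W\pi_\la(\cdot))$ on $\fM$ agree on $\A$, and hence on $\fS$. Evaluating at $f$ gives $f\xi=0$.

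Conversely, suppose that $f\xi=0$. Write $\om_\xi=\om_{c_\la\xi}+\om_\eta$, where $\eta=(1-c_\la)\xi$. The first term comes from a positive normal functional on $c_\la\fM\cong\pi_\la(\fM)$, so it lies in $\cD(\la)$. If $\la$ is of von Neumann type, then $\eta=0$ and we are done. Otherwise $\fq\eta=0$, and Lemma \ref{typeL}(3) gives $g,h\in F^2_d$ with $\om_\eta+m_h=m_g$. Both $m_g$ and $m_h$ lie in $\cD(\la)$ by Lemma \ref{typeL}(4). Hence $\om_\xi\in WC(\la)$, and $\om_\xi\leq\om_{c_\la\xi}+m_g\in\cD(\la)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
(1) Clearly $WC(\la)$ is a cone and $WS(\la)$ is hereditary. If $\nu\leq\mu$, the intertwiner $F^2_d(\mu)\to F^2_d(\nu)$ sends $f\xi_\mu$ to $f\xi_\nu$. So $WC(\la)$ is hereditary by Lemma \ref{support}. It is closed because $\|f\xi_\mu\|^2$ is the pairing of $\mu|_{\A}$ with $f\in\A^{**}$.

(2) Write $\xi=\xi_\mu$. We claim that $[f\xi]$ reduces $\Pi_\mu$. If $f$ is central, this subspace is $fF^2_d(\mu)$. If $f\leq\fq$, then $\fM f=\fS f$, and the subspace is $\overline{\fM f\xi}$. Let $P$ be the projection onto $[f\xi]$, and define
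\begin{equation}\label{construction}
\mu^\la_{ws}:=\om_{P\xi},\qquad\mu^\la_{wc}:=\om_{(I-P)\xi}.
\end{equation}
These sum to $\mu$, and their GNS spaces are the ranges of $P$ and $I-P$. Since $f(I-P)\xi=(I-P)f\xi=0$, we have $\mu^\la_{wc}\in WC(\la)$.

If $\rho\in WC(\la)$, then $[f(\xi_\mu\oplus\xi_\rho)]=[f\xi_\mu]\oplus0$. Therefore
\begin{equation}\label{shift}
(\mu+\rho)^\la_{ws}=\mu^\la_{ws},\qquad(\mu+\rho)^\la_{wc}=\mu^\la_{wc}+\rho\qquad\text{for }\rho\in WC(\la).
\end{equation}
If also $\rho\leq\mu$, applying this to $\mu-\rho$ gives $\rho\leq\mu^\la_{wc}$. This is the maximality statement. It shows that $\sigma\in WS(\la)$ exactly when $\sigma^\la_{wc}=0$. Applying \eqref{shift} to the sum $\mu^\la_{ws}+\mu^\la_{wc}$ now gives $\mu^\la_{ws}\in WS(\la)$. Applying it to any other decomposition gives uniqueness.

(3) For $\la'\in\cD(\la)$ we have $f(\xi\oplus\xi_{\la'})=f\xi\oplus0$, so $[f\xi]\subseteq N(\mu,\la')$. Suppose that $\la'\geq\mu^\la_{wc}$, that $\|p_n\|_{\la'}\to0$, and that $p_n\xi\to y$. Then $(I-P)y=\lim p_n(I-P)\xi=0$, so $y\in[f\xi]$. Such $\la'$ exist by Lemma \ref{support}.

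(4) This follows from (2), (3) and Lemma \ref{graph}.

(5) Since $\pi_m(\fq)=0$, we have $f_m=\fq$. The reducing subspace $[\fq\xi]^\perp$ is generated by a vector annihilated by $\fq$. By Theorem \ref{structure}(3) the kernel of $\fq$ is invariant, so $\fq$ annihilates all of $[\fq\xi]^\perp$. Any reducing subspace annihilated by $\fq$ is orthogonal to $\fM\fq\xi$. Hence $[\fq\xi]^\perp=F^2_d(\mu)_{wc}$.
\end{proof}

\section{The gap between weak-$*$ and absolute continuity}

\begin{thm}\label{compare}\
\begin{enumerate}
\item For every $\mu\in\cP$,
\[
\mu_{wc}=\mu_{ac}+(\mu+m)_{C-L}\qquad\text{and}\qquad\mu_{ac}=(\mu_{wc})_{ac}.
\]
\item $WC(m)$ is the norm closure of the set of AC measures. It is also the smallest hereditary set containing them.
\item For every $\la\in\cP$, the set $\{\mu\in WC(m):\mu\perp\la\}$ is a norm-dense $G_\delta$ subset of $WC(m)$. In particular, a generic weak-$*$ continuous NC measure is singular.
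\end{enumerate}
\end{thm}

\begin{proof}
(1) By \eqref{shift} and Lemma \ref{wold},
\[
\mu_{wc}+m=(\mu+m)_{wc}=(\mu+m)_L+(\mu+m)_{C-L}=\mu_{ac}+m+(\mu+m)_{C-L}.
\]
The first equality also gives $(\mu_{wc}+m)_L=(\mu+m)_L$. By Lemma \ref{wold}, this is the second formula.

(2) By (1), the AC measures lie in the closed hereditary cone $WC(m)$. Conversely, let $\mu\in WC(m)$. Lemma \ref{typeL}(3) gives $h$ such that $\mu+tm_h$ is type-$L$, and hence AC, for all $t>0$. These NC measures lie above $\mu$ and converge to it as $t\to0$.

(3) The set is a $G_\delta$ because $\Delta_\la$ is upper semicontinuous. To prove density, we first find a type-$L$ NC measure $\ga$ that is not dominated by $\la$. Since $\pi_\la(L_1)$ is an isometry, there is a finite positive measure $\la_1$ on the circle with $\|p(\fz_1)\|_\la^2=\int|p|^2d\la_1$ for all one-variable polynomials $p$. Choose an outer function $g\in H^2(\mathbb{D})$ that is essentially unbounded on a set where the Lebesgue density of $\la_1$ is bounded, and put $\ga=m_{g(\fz_1)}$. If $\ga\leq t\la$, the Fej\'er--Riesz theorem shows that $|g|^2$ is at most $t$ times this density. That is impossible.

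Now let $\mu\in WC(m)$ and take $h$ as in (2). For $t>0$, the NC measure $\mu+tm_h+t\ga$ is type-$L$ and not dominated by $\la$. By Theorem \ref{dichotomy} it is a limit of $\la$-singular NC measures lying below it, and these belong to $WC(m)$. Let $t\to0$.
\end{proof}

\begin{remark}
If $\la$ is not of von Neumann type, then $WC(m)\subseteq WC(\la)$ by Lemma \ref{support}. Item (3) then shows that the measure $\la'$ in Theorem \ref{general}(3) must depend on $\mu$.
\end{remark}

\section{Additivity of NC Lebesgue decompositions}\label{additivity}

\begin{thm}\label{defect}
The map $\mu\mapsto\mu^\la_{wc}$ is additive if and only if $\la$ is of von Neumann type. If $\la$ is not of von Neumann type, then for all $\mu,\nu\in\cP$,
\begin{equation}\label{defecteq}
(\mu+\nu)^\la_{wc}=\mu^\la_{wc}+\nu^\la_{wc}+(\mu^\la_{ws}+\nu^\la_{ws})_L .
\end{equation}
If $\mu^\la_{ws}$ is of von Neumann type, the last term vanishes for all $\nu$. Otherwise it ranges over all type-$L$ NC measures as $\nu$ ranges over $WS(\la)$.
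\end{thm}

\begin{proof}
If $\la$ is of von Neumann type, then \eqref{construction} gives $\mu^\la_{wc}=T_{c_\la}\mu$, which is additive. Assume from now on that it is not, so that $f=(1-c_\la)\fq$.

By \eqref{shift} we may assume that $\mu,\nu\in WS(\la)$. Then
\[
\cH:=F^2_d(\mu)\oplus F^2_d(\nu)=[f\xi_\mu]\oplus[f\xi_\nu].
\]
Hence $c_\la$ vanishes on $\cH$, the projections $f$ and $\fq$ agree on $\cH$, and $\cH_{wc}=\{0\}$. By \eqref{construction},
\[
(\mu+\nu)^\la_{wc}=(\mu+\nu)_{wc}=(\mu+\nu)_L+(\mu+\nu)_{C-L}.
\]
The Cuntz type-$L$ summand of $[\xi_\mu\oplus\xi_\nu]$ is reducing in $\cH$, because it is Cuntz, and it is annihilated by $\fq$. It is therefore zero. This proves \eqref{defecteq}. If $\mu$ is of von Neumann type, then $(\mu+\nu)_L=\nu_L=0$ by \eqref{ignorevN}.

Suppose that $\mu$ is not of von Neumann type, and let $\ga$ be type-$L$. By Lemma \ref{typeL}(4) there is $\eta\in F^2_d(\mu)$ with $f\eta=0$ and $2\om_\eta=\ga$. For each scalar $t$ we have $[f(\xi_\mu+t\eta)]=F^2_d(\mu)$, so $\om_{\xi_\mu+t\eta}\in WS(\la)$. Put $\nu=\om_{\xi_\mu+2\eta}$. The parallelogram law gives
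\[
\mu+\nu=2\om_{\xi_\mu+\eta}+2\om_\eta .
\]
By uniqueness of the decomposition, $(\mu+\nu)^\la_{wc}=\ga$.

It remains to find some $\mu\in WS(\la)$ that is not of von Neumann type. If $c_\la$ is non-zero in the irreducible GNS representation of the point mass $\delta_\zeta$, then that representation is contained in $\pi_\la$. In that case $\zeta$ is an eigenvalue of the isometry $\pi_\la(L_1)$. Since $F^2_d(\la)$ is separable, this happens for at most countably many $\zeta$. For any other $\zeta$ we have $fv_\emptyset=v_\emptyset$, and we may take $\mu=\delta_\zeta$.
\end{proof}

In particular, $(\mu+\nu)_{wc}=\mu_{wc}+\nu_{wc}$ for all $\nu$ if and only if $\mu_{dil}=0$. For the Cauchy transform decomposition the condition is more restrictive.

\begin{thm}\label{acadd}
Let $\mu\in\cP$. Then $(\mu+\nu)_{ac}=\mu_{ac}+\nu_{ac}$ for all $\nu\in\cP$ if and only if $\mu-\mu_{vN}$ is dominated by $m$.
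\end{thm}

\begin{proof}
We use the identity $(\mu+\nu)_{ac}=((\mu+\nu)_{wc})_{ac}$ of Theorem \ref{compare} throughout.

Suppose that $\rho=\mu-\mu_{vN}$ is dominated by $m$. By \eqref{ignorevN}, $(\mu+\nu)_{ac}=(\rho+\nu)_{ac}$. If $\|p_n\|_2\to0$ then $p_n\xi_\rho\to0$, so $N(\rho+\nu,m)=0\oplus N(\nu,m)$ inside $[\xi_\rho\oplus\xi_\nu]$. Thus $(\rho+\nu)_s=\nu_s$, and $(\mu+\nu)_{ac}=\rho+\nu_{ac}$. The case $\nu=0$ shows that $\rho=\mu_{ac}$.

Conversely, assume additivity for all $\nu$. We test it on three choices.

First take $\nu=m_h\geq\mu_{wc}$. Then $(\mu+\nu)_{wc}=\mu_{wc}+m_h$ is type-$L$, and hence AC. Additivity gives $\mu_{wc}+m_h=\mu_{ac}+m_h$, so $\mu_{wc}=\mu_{ac}$.

Next suppose that $\mu_{dil}\neq0$. By Theorem \ref{defect} there is $\nu\in WS(m)$ with $(\mu+\nu)_{wc}=\mu_{ac}+m$. This is AC, so $(\mu+\nu)_{ac}=\mu_{ac}+m$, although $\nu_{ac}=0$. This contradiction shows that $\mu-\mu_{vN}=\mu_{ac}$.

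Finally, $\ga=\mu_{ac}+m$ is type-$L$ by Lemma \ref{wold}. If it is not dominated by $m$, Theorem \ref{dichotomy} gives a non-zero singular $\nu\leq\ga$. Then $\nu\in WC(m)$, so $(\mu+\nu)_{wc}=\mu_{ac}+\nu$. This is AC, because $\ga+\nu$ is type-$L$ by Lemma \ref{typeL}(2). Hence $(\mu+\nu)_{ac}=\mu_{ac}+\nu$, although $\nu_{ac}=0$. So $\ga$, and with it $\mu-\mu_{vN}$, is dominated by $m$.
\end{proof}

\subsection{All additive decompositions}

Call a pair $(\cK,\cK')$ of convex cones in $\cP$ a \emph{splitting} if each NC measure is uniquely the sum of an element of $\cK$ and an element of $\cK'$. The two component maps are then additive and positively homogeneous, and so both cones are hereditary. These are the properties claimed in \cite{JM} for the AC and singular NC measures. For a central projection $e\in\fM$, put $\cK_e=\{\mu\in\cP:e\xi_\mu=\xi_\mu\}$.

\begin{thm}\label{split}
The splittings of $\cP$ are exactly the pairs $(\cK_e,\cK_{1-e})$, where $e$ is a central projection of $\fM$ with $e\leq\fv$ or $1-e\leq\fv$.

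For each $\la\in\cP$ there is therefore a splitting whose first cone is the smallest possible containing $\la$. It is given by $e=c_\la$ if $\la$ is of von Neumann type, and by $e=c_\la\vee(1-\fv)$ otherwise. For $\la=m$, it is the decomposition $\mu=(\mu_{wc}+\mu_{dil})+\mu_{vN}$.
\end{thm}

\begin{proof}
Any such $e$ lies in $\fS$, so \eqref{Te} shows that $(\cK_e,\cK_{1-e})$ is a splitting.

Conversely, let $(\cK,\cK')$ be a splitting, and let $T\mu$ be the $\cK$-component of $\mu$. On positive functionals $\varphi$ of $\E$, the map $\varphi\mapsto T(\varphi|_{\Sd})(I)$ is additive and positively homogeneous, with values in $[0,\|\varphi\|]$. It is therefore given by an element $e\in\fM$ with $0\leq e\leq1$. For any vector $v$ in any representation, $(T\om_v)(I)=\ip{v}{ev}$. Consequently
\begin{equation}\label{test}
\om_v\in\cK\iff ev=v,\qquad\qquad\om_v\in\cK'\iff ev=0 .
\end{equation}

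\emph{Step 1. If $v$ is cyclic for a Cuntz row isometry $\Pi$, then $ev=Dv$ for some projection $D\in\pi(\fM)'$.}

Let $E:[v]\to F^2_d(T\om_v)$ be the natural contractive intertwiner, and put $D=E^*E$. Then $\Pi_j^*D\Pi_k=\delta_{jk}D$. Since $\sum_j\Pi_j\Pi_j^*=I$, it follows that $D\Pi_k=\Pi_kD$, so $D\in\pi(\fM)'$. The two components of $\om_v$ are thus $\om_{D^{1/2}v}$ and $\om_{(I-D)^{1/2}v}$. By \eqref{test}, $eDv=Dv$ and $e(I-D)v=0$. Hence $ev=Dv$, and $D^2v=Dev=eDv=Dv$. Since $v$ is cyclic, $D^2=D$.

\emph{Step 2. After possibly exchanging the two cones, $WC(m)\subseteq\cK$.}

Work in the irreducible representation of Example \ref{point}, with $\zeta=1$. By Step 1, $ev\in\{0,v\}$ for each cyclic $v$. Exchanging the cones replaces $e$ by $1-e$, so we may assume that $ev_\emptyset=v_\emptyset$. If $\fq\eta=0$, then $v=v_\emptyset+\eta$ is cyclic, because $v_\emptyset=\fq v\in[v]$. Also $\ip{v_\emptyset}{ev}=\ip{v_\emptyset}{v}=1$. So $ev=v$, and $e\eta=\eta$. By Lemma \ref{typeL}(4), $\cK$ contains every type-$L$ NC measure. Being hereditary, it contains $WC(m)$ by Lemma \ref{typeL}(3).

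\emph{Step 3. Every $\sigma\in\cK'$ is of von Neumann type.}

We have $\sigma_{wc}\in\cK\cap\cK'=\{0\}$. So $\Pi_\sigma$ is Cuntz, and $\fq\xi_\sigma$ is cyclic by \eqref{construction}. Let $\eta\in F^2_d(\sigma)$ satisfy $\fq\eta=0$. Then $v=\xi_\sigma+\eta$ is cyclic, and $ev=\eta$ by \eqref{test} and Step 2. By Step 1, $Dv=\eta$ for some $D$ in the commutant. Applying $\fq$ gives $D\fq\xi_\sigma=0$. Hence $D=0$ and $\eta=0$. Thus $\pi_\sigma(\fq)=I$, as required.

\emph{Step 4. The element $e$ is a central projection with $1-e\leq\fv$.}

Suppose that $\fv v=0$. The $\cK'$-component $\sigma$ of $\om_v$ satisfies $\sigma=T_\fv\sigma\leq T_\fv\om_v=0$, so $ev=v$. Hence $1-e=(1-e)\fv$.

Suppose instead that $\fv v=v$. Then $[v]=\overline{\fM v}$ is reducing and of von Neumann type, and hence Cuntz. Step 1, applied in $[v]$, gives
\[
\ip{v}{ea(1-e)v}=\ip{Dv}{a(I-D)v}=0,\qquad a\in\fM .
\]
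It follows that $ea(1-e)=ea(1-e)\fv=0$ for all $a\in\fM$. Taking $a=1$ shows that $e$ is a projection. Taking adjoints in $ea=eae$ shows that it is central. By \eqref{test}, $(\cK,\cK')=(\cK_e,\cK_{1-e})$.

The remaining statements follow because $\la\in\cK_e$ exactly when $c_\la\leq e$, and because $0\neq c_m\leq1-\fv$.
\end{proof}

\section{Examples: Two explicit counterexamples}\label{examples}

The failures of additivity and of coincidence can be seen directly from Lemma \ref{graph}, without Baire's theorem or Theorem \ref{structure}.

\begin{eg}[Singular NC measures whose sum is not singular]\label{sumeg}
Take $\zeta=1$ in Example \ref{point}, and put $\mu_\pm=\om_{v_\emptyset\pm v_2}$. Let $a_n=\frac1n\sum_{k=1}^n\fz_1^k$. Then $a_nv_\emptyset=v_\emptyset$ and $\|a_nv_2\|=\|a_n\|_2=n^{-1/2}$. The polynomials $p_n=(1\pm\fz_2)a_n$ therefore satisfy
\[
\|p_n\|_2\to0\qquad\text{and}\qquad p_n(v_\emptyset\pm v_2)\to v_\emptyset\pm v_2 .
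\]
So $\Delta_m(\mu_\pm)=0$, and both $\mu_+$ and $\mu_-$ are singular. But $v_2$ is wandering, so
\[
\mu_++\mu_-=2\om_{v_\emptyset}+2\om_{v_2}=2\delta_1+2m .
\]
This is not singular, since $\Delta_m(\mu_++\mu_-)\geq\Delta_m(m)=\tfrac12$.
\end{eg}

\begin{eg}[A weak-$*$ continuous NC measure whose form is not closable]
We choose one-variable polynomials $g_n$ with $\|g_n^2\|_2=1$. The number $\eps_n:=\|g_n\|_2$ can be made as small as we like, by taking a multiple of $1+\zeta+\dots+\zeta^N$ with $N$ large. Put
\[
\theta_n=\fz_2\,g_n(\fz_1)^2,\qquad p_n=\theta_1\cdots\theta_{n-1}\,\fz_2\,g_n(\fz_1),
\]
and choose the $g_n$ recursively so that
\[
\eps_n\Big(1+\sum_{k<n}\big(\|g_k\|_\infty+\|p_k\|_\infty\big)\Big)\leq2^{-n}.
\]
Right multiplication by $\theta_n$ is an isometry of $F^2_d$ commuting with $L$. The inductive limit of these isometries carries a row isometry with wandering vectors $w_0,w_1,\dots$ such that $w_{n-1}=\theta_nw_n$.

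Let $\eta_n=g_n(\fz_1)w_n$ and $\xi=\sum_{n\geq1}\eta_n$. Then $\|p_n\|_2=\|\eta_n\|=\eps_n$ and $p_n\eta_n=w_0$. Moreover,
\[
\|p_n\xi-w_0\|\leq\sum_{k<n}\|p_n\|_2\|g_k\|_\infty+\sum_{k>n}\|p_n\|_\infty\eps_k\leq2^{1-n}.
\]
Thus $\|p_n\|_2\to0$ while $p_n\xi\to w_0\neq0$, and $\om_\xi$ is not AC. On the other hand, the $n$th partial sum of $\xi$ lies in $[w_n]\cong F^2_d$. So $\om_\xi$ is a norm limit of functionals $m_x$, and is weak-$*$ continuous.
\end{eg}

\begin{remark}
Two steps in \cite{JM} account for the conflict with these examples. In the proof of \cite[Corollary 7.17]{JM}, the partial isometry in the polar decomposition of the operator $Y^*$ is taken to be unitary. This requires $Y^*$ to have dense range, which is not established. In the proof of \cite[Corollary 8.8]{JM}, two contractive embeddings into a common space are combined as a direct sum. They form a row, and since their ranges need not be orthogonal, this row need not be a contraction.

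The vectors $v_\emptyset\pm v_2$ in Example \ref{sumeg} are cyclic, so $\mu_+$ and $\mu_-$ are of dilation type. The statement in \cite[Theorem 3.18, Corollary 3.19]{JMT} that the dilation-type NC measures form a cone relies on \cite{JM}, and therefore fails as well. The corresponding statement there for von Neumann type is true, as $\cK_\fv$ is one half of a splitting.
\end{remark}

\end{document}
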